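\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\DeclareMathOperator{\pre}{pre}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\List}{\textsc{List}}
\newcommand{\Delete}{\textsc{Delete}}

\title{Simulation Below the Product Bound\\ at Every Polynomial Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Since 1995, the simulation preorder of a system with $n$ states and $m$ transitions has been computable in $O(nm)$ time. Later algorithms replace $n$ by the number of simulation classes, which does not change the worst case. We show that this product bound is not optimal at any polynomial density. For every fixed $\varepsilon>0$, the simulation preorder of a Kripke structure with $m\geq n^{1+\varepsilon}$ is computed, without error, in expected time $O(nm\,(\log\log n)^{10}/\log n)$. The same holds for labelled transition systems over any alphabet, provided the average branching per state and letter is at least $n^{\varepsilon}$ in both directions. The algorithm cuts the transition relation into pieces whose adjacency matrices are close to matrices of very small rank. It then uses table lookups to discard almost all transitions without reading them. The same saving is obtained for online Boolean matrix-vector multiplication with a sparse matrix.
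\end{abstract}

\section{Introduction}

Simulation is the standard polynomial-time substitute for language inclusion, and a basic tool for reducing automata and models. The cost of computing it limits both uses.

\subsection{Last Thirty Years}

Consider a system with $n$ states, $m$ transitions and $p$ simulation classes. Henzinger, Henzinger and Kopke \cite{HHK} and Bloom and Paige \cite{BP} compute its simulation preorder in $O(nm)$ time. Ranzato and Tapparo \cite{RT} obtain $O(pm)$ for Kripke structures. C\'ec\'e \cite{Cece} obtains $O(pm)$ for labelled transition systems, with no dependence on the alphabet. These algorithms may scan the whole transition relation once per class, and $p$ may be equal to $n$.

Something is known at both ends of the range of densities. For sparse systems, Groote and Martens \cite{GM} show that time $O(n^{2-\varepsilon})$ would give an exponential speed-up for the satisfiability of CNF formulas. For dense systems, Cairo and Rizzi \cite{CR} relate simulation to Boolean matrix multiplication and solve the acyclic case in time $n^{\omega+o(1)}$.

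On cyclic systems, the predecessor sets to be computed depend on one another, so the relevant primitive is online matrix-vector multiplication. Larsen and Williams \cite{LW} perform it in amortized time $n^2/2^{\Omega(\sqrt{\log n})}$ per vector, which helps only on nearly complete graphs. Jin \cite{Jin} obtains a polynomial saving for running a dense automaton on a word known in advance. For a matrix with $m$ ones, compression \cite{FM,BVW} saves a factor of order $\log n/\log(n^2/m)$. This is only a constant when $m\leq n^{2-\varepsilon}$. For $m=n^{3/2}$, say, we know of no earlier simulation algorithm running in $o(nm)$ time.

\subsection{Our Contributions}

We divide the product bound by $(\log n)^{1-o(1)}$ whenever $m\geq n^{1+\varepsilon}$ (Theorem~\ref{th:main} and Corollary~\ref{cor:main}). Nothing is assumed about the shape of the transition graph. In particular, it may have no short cycles, and thus no dense submatrix to compress. The saving is logarithmic: we do not obtain a polynomial one.

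Both costly steps of a simulation algorithm have the same form. Vertices arrive one by one, and we must find their few neighbours in a shrinking set. A vertex that has already seen many of its neighbours arrive is rarely still in that set. So it is nearly enough to examine, for each vertex, the first small fraction of its edges. The difficulty is to find these edges without looking at the others.

We do this in two steps. First, we partition the edges into pieces in which the fraction of arrived neighbours is predicted by a linear form in only $2^{O((\log\log n)^2)}$ variables. This is an edge-partition variant of the threshold-rank decomposition of Arora, Barak and Steurer \cite{ABS}. Our rank is much smaller than theirs because a vertex may occur in polynomially many pieces. Second, we evaluate these forms on all the neighbours of a vertex while reading only $(\log\log n)^{O(1)}$ bits per neighbour. This step uses tables indexed by short encodings of the query. We claim no novelty for the principle that nonlinear operations can help to evaluate linear maps (see \cite{NL}), and we prove the form we need.

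Section~\ref{sec:theory} builds the pieces. Section~\ref{sec:base} gives the refinement algorithm, a simplified form of those in \cite{RT,Cece}. Section~\ref{sec:complexity} derives its complexity from the specification of one data structure, and Section~\ref{sec:data} constructs that structure.

\section{Preliminaries}

Let $T=(Q,\Sigma,\rightarrow)$ be a labelled transition system (LTS), with $n=|Q|$ and $m=|{\rightarrow}|$. States and letters are numbered consecutively, and every letter labels some transition. For $U\subseteq Q$, let $\pre_a(U)$ be the set of states with an $a$-transition into $U$. A relation $\mathcal S$ on $Q$ is a \emph{simulation} if $q\xrightarrow{a}q'$ implies $\mathcal S(q)\subseteq\pre_a(\mathcal S(q'))$, where $\mathcal S(q)=\{r\mid(q,r)\in\mathcal S\}$.

The input includes a preorder $\mathcal R_{init}$, given by its partition $P_{init}$ into classes and by the order between them. A Kripke structure is the case of one letter, with $\mathcal R_{init}$ expressing equality of labels. We want the greatest simulation $\preceq$ included in $\mathcal R_{init}$. It is a preorder, and $p$ denotes its number of classes. A set $U$ is \emph{closed} if $q\in U$ and $q\preceq r$ imply $r\in U$. A closed set is a union of classes. If $U$ is closed, so is $\pre_a(U)$.

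The two sides of a bipartite graph are called \emph{rows} and \emph{columns}. Two such graphs represent $T$. Both have $Q$ as columns, $m$ edges, and no isolated row. A transition $q\xrightarrow{a}q'$ joins the row $(q,a)$ to the column $q'$ in $G^+$, and the row $(q',a)$ to the column $q$ in $G^-$. The rows of $G^+$ are the \emph{state-letters} of \cite{Cece}. Let $\ell$ be $n$ plus the total number of rows of the two graphs. Thus $\ell=O(n)$ for a bounded alphabet.

\begin{definition}
A \emph{session} on a bipartite graph starts with all columns \emph{alive}, and consists of an online sequence of the following operations.
\begin{itemize}
\item $\Delete(y)$: the alive column $y$ ceases to be alive.
\item $\List(x)$: return the alive neighbours of the row $x$. This is called at most once per row.
\end{itemize}
The \emph{output size} of the session is the total length of the returned lists.
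\end{definition}

We use the word RAM with random bits and words of $\Theta(\log(n+m))$ bits. We write $\log$ for the binary logarithm. A constant $\delta\in(0,1]$ is fixed throughout. Hidden constants may depend on it, and $n$ is assumed large enough. We put
\[
\rho=\frac{(\log\log n)^{10}}{\log n},
\]
and we let $\theta$ be the largest power of two not exceeding $1/\log n$. The norm $\|\cdot\|$ is the Euclidean norm for vectors and the spectral norm for matrices. The vector $\one_U$ is the indicator of $U$.

\section{Underlying Theory}\label{sec:theory}

In this section, $G$ is a bipartite graph with a set $X$ of rows, $n$ columns and $m$ edges. We consider simple bipartite graphs whose vertices are copies of vertices of $G$, and whose edges stand for distinct edges of $G$.

\begin{definition}
Such a graph $H$, with $\nu$ vertices and $e(H)$ edges, is a \emph{piece of degree $\Delta$} if all its degrees are at most $\Delta$ and $e(H)\geq\nu\Delta/6$. Its \emph{matrix} $M$ is its $\nu\times\nu$ adjacency matrix divided by $\Delta$.
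\end{definition}

The matrix $M$ is symmetric and nonnegative, and its row sums are at most $1$. Hence $\|M\|\leq1$. From $e(H)\leq\nu^2/4$ we get $\nu\geq2\Delta/3$ and $e(H)\geq\Delta^2/9$.

A graph with $\nu_0$ vertices and $e\geq\nu_0$ edges is \emph{regularized} as follows. Put $\Delta=\lceil e/\nu_0\rceil$, and distribute the edges of each vertex $u$ among $\lceil\deg(u)/\Delta\rceil$ copies of degree at most $\Delta$. The result has at most $\nu_0+2e/\Delta\leq3\nu_0$ vertices. Since $e\geq\nu_0\Delta/2$, it is a piece of degree $\Delta$.

We want pieces in which a short random walk spreads out. Let
\[
\gamma=\delta/60,\qquad s=\lceil\gamma^{-1}\ln\log(6n)\rceil,\qquad
\pi_k(u)=\nu\,\|M^k\one_{\{u\}}\|^2 .
\]
Note that $s=O(\log\log n)$, that $\pi_0(u)=\nu$, and that $\pi_k(u)$ does not increase with $k$. A piece is \emph{flat} if $\pi_s(u)\leq\log n$ for every vertex $u$. The next lemma says that a piece which is not flat contains a smaller piece of comparable degree.

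\begin{lemma}\label{lem:zoom}
Let $H$ be a piece with $\nu\leq6n$ and $\Delta\geq\nu^{6\gamma}$. Let $u$ be a vertex with $\pi_s(u)\geq\frac14\log n$. In time $e(H)\,n^{o(1)}$ we can build, from some of the edges of $H$, a piece whose parameters satisfy
\[
\nu'\leq\nu/2\qquad\text{and}\qquad \Delta'/\nu'^{\,6\gamma}\geq\Delta/\nu^{6\gamma}.
\]
\end{lemma}

\begin{proof}
There is $k<s$ with $\pi_{k+1}(u)\geq\pi_k(u)^{1-\gamma}$. Otherwise we would have $\log\pi_s(u)\leq(1-\gamma)^s\log\nu\leq1$. Put $\pi=\pi_k(u)$, so that $\frac14\log n\leq\pi\leq\nu$. Put also
\[
x=M^k\one_{\{u\}},\qquad y=Mx,\qquad \eta=\pi^{1-\gamma}/(4\nu).
\]
The vectors $x$ and $y$ are nonnegative, each has sum at most $1$, and $\langle y,Mx\rangle=\|y\|^2\geq4\eta$.

Obtain $x'$ and $y'$ by replacing every entry smaller than $\eta$ by zero. Each of the two replacements lowers $\langle y,Mx\rangle$ by at most $\eta$. Thus $\langle y',Mx'\rangle\geq2\eta$, while $\|x'\|\,\|y'\|\leq\pi/\nu$. Let $H_0$ be the subgraph induced by the supports of $x'$ and $y'$. It has at most $2/\eta=8\nu\pi^{\gamma-1}$ vertices, and its adjacency matrix has norm at least $\Delta\pi^{-\gamma}/2$.

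Repeatedly remove a vertex of minimum degree from $H_0$, and let $c$ be the largest degree seen at a removal. This exhibits a subgraph $H_1$ of minimum degree $c$. It also writes the adjacency matrix of $H_0$ as $O+O^{\top}$, where $O$ is nonnegative, with row sums at most $c$ and column sums at most $\Delta$. The norm of this matrix is at most $2\sqrt{c\Delta}$. Therefore $c\geq\Delta\pi^{-2\gamma}/16$.

The ratio of edges to vertices in $H_1$ is at least $\Delta\pi^{-2\gamma}/32\geq\Delta\pi^{-3\gamma}\geq1$. Regularizing $H_1$ gives
\[
\Delta'\geq\Delta\pi^{-3\gamma},\qquad \nu'\leq24\nu\pi^{\gamma-1}\leq\nu\pi^{-1/2},
\]
and both claims follow. The computation consists of $s$ products by $M$, on rationals of $O(s\log n)$ bits, and of linear-time graph operations.
\end{proof}

\begin{proposition}\label{prop:pieces}
In time $O(mn^{1-\delta/2}+|X|+n)$, a randomized algorithm partitions the edges of $G$ into pieces, each with $\nu\leq 6n$ and $\Delta\geq n^{0.8\delta}$, and a remainder of $O(m/\log n+(|X|+n)n^\delta)$ edges. The expected number of edges in pieces that are not flat is at most $m/n$.
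\end{proposition}

\begin{proof}
Let $d=\lceil n^\delta\rceil$. Cut each row into copies of degree exactly $d$, and group these copies into \emph{batches} of exactly $n$. At most $(|X|+n)d$ edges are left over, and they go to the remainder. Each batch is a graph with $2n$ vertices and $nd$ edges. We extract pieces from it, one at a time, until fewer than $nd/\log n$ edges are left. These also go to the remainder.

To extract a piece, regularize what is left of the batch. This gives $\nu\leq6n$ and $\Delta\geq d/(2\log n)$, hence $\Delta/\nu^{6\gamma}\geq n^{0.8\delta}$. Then repeat the following test.

For a uniform $\xi\in\{-1,1\}^\nu$, the variable $\nu\,(M^s\xi)_u^2$ has mean $\pi_s(u)$ and second moment at most $3\pi_s(u)^2$. Taking medians of means over $O(\log n)$ such vectors, we estimate every $\pi_s(u)$ within a factor $2$, except with probability $n^{-3}$. Take $u$ with the largest estimate and compute $\pi_s(u)$ exactly. If $\pi_s(u)\geq\frac14\log n$, apply Lemma~\ref{lem:zoom} and test the new piece. Otherwise, output the current piece and remove its edges from the batch. If the estimates were correct, this piece is flat.

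An extraction makes $O(\log n)$ tests and takes time $nd\cdot n^{o(1)}$. The ratio $\Delta/\nu^{6\gamma}$ never decreases, so the piece has degree at least $n^{0.8\delta}$ and at least $n^{1.6\delta}/9$ edges. A batch therefore yields $O(n^{1-0.6\delta})$ pieces, which gives the time bound. By a union bound, all the pieces of a given batch are flat with probability at least $1-1/n$.
\end{proof}

We now approximate the matrix of a flat piece by a matrix of small rank with small entries. Let
\[
\lambda=\log^{-2}n,\qquad L=\lceil\lambda^{-2s}\ln(1/\lambda)\rceil,\qquad
\kappa=L^2\lceil\log^6n\rceil,\qquad \Lambda=L\lceil\log^2n\rceil .
\]
The last three numbers are $2^{O((\log\log n)^2)}$.

\begin{lemma}\label{lem:sketch}
For each piece $H$ of Proposition~\ref{prop:pieces} we can compute, in time $e(H)\,n^{o(1)}$, vectors $f_1,f'_1,\dots,f_\kappa,f'_\kappa$ with entries at most $\Lambda/\sqrt\nu$ in absolute value, such that the matrices
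\[
\widetilde M=\frac1\kappa\sum_{i=1}^\kappa f_if_i'^{\top},\qquad E_H=M-\widetilde M
\]
satisfy $\Ex\sum_He(H)\,\|E_H\|^2=O(m/\log^4n)$.
\end{lemma}

\begin{proof}
Let $W=M^s$ and $W'=M\sum_{j<L}(I-W^2)^jW$. Both are symmetric, and $M-WW'=M(I-W^2)^L$. For $|x|\leq1$ we have $|x|(1-x^{2s})^L\leq\lambda$, as one sees by comparing $|x|$ with $\lambda$. Hence $\|M-WW'\|\leq\lambda$.

Draw independent uniform $\xi_i\in\{-1,1\}^\nu$, and put $f_i=W\xi_i$ and $f'_i=W'\xi_i$. These are computed exactly with $n^{o(1)}$ products by $M$, on numbers of $n^{o(1)}$ bits. If some entry exceeds the stated bound, replace all the vectors by zero.

Suppose that $H$ is flat. The rows of $W$ have norm at most $\sqrt{(\log n)/\nu}$, and those of $W'$ have norm at most $L$ times this. By Hoeffding's inequality, the replacement occurs with probability at most $1/n$, and then $\|E_H\|\leq1$. Before the replacement, each entry of $\widetilde M$ is an unbiased estimate of the corresponding entry of $WW'$, with variance at most
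\[
\frac{3L^2\log^2n}{\kappa\nu^2}\leq\frac{3\lambda^2}{\nu^2}.
\]
The Frobenius norm bounds the spectral norm, so $\Ex\|E_H\|^2\leq8\lambda^2+1/n$.

For any piece, $\|E_H\|\leq1+\Lambda^2$. So the pieces that are not flat contribute at most $m\,n^{-1+o(1)}$ to the expectation.
\end{proof}

\section{Base Algorithm}\label{sec:base}

We maintain a partition of $Q$ into blocks. Each block $B$ has two sets of states. The set $R(B)$ holds the candidates for simulating $B$. The set $A(B)\supseteq R(B)$ also holds the former candidates whose removal has not yet been propagated. Their difference plays the role of the set $\mathrm{NotRel}$ of \cite{Cece}. For $q\in B$ we also write $R(q)$ and $A(q)$. To \emph{split by $Z$} is to separate, in every block, the states in $Z$ from the others. Both parts inherit the two sets.

\medskip\noindent\textbf{Initialization.} Split $P_{init}$ by every $\pre_a(Q)$. For each block $B$, let $A(B)=Q$. Let $R(B)$ be the intersection of $\mathcal R_{init}(B)$ with all the sets $\pre_a(Q)$ that contain $B$.

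\medskip\noindent\textbf{Main loop.} While some block $B$ has $A(B)\neq R(B)$:
\begin{enumerate}
\item Choose such a block whose least state is smallest. In this iteration, $B$ keeps denoting this set of states, even if it is split.
\item For each letter $a$, let $Z_a=\pre_a(A(B))\setminus\pre_a(R(B))$. Then set $A(B):=R(B)$.
\item Split by every nonempty $Z_a$.
\item For each letter $a$, each block $D\subseteq Z_a$ and each block $C$ that meets $\pre_a(B)$, set $R(C):=R(C)\setminus D$.
\end{enumerate}

\begin{lemma}\label{lem:inv}
The main loop has the following invariants.
\begin{enumerate}
\item[(a)] The sets $R(q)$ and $A(q)$ are closed, and $q\in R(q)\subseteq A(q)$.
\item[(b)] Every block is a union of classes of $\preceq$. Every $R(q)$ and every $\pre_a(A(q))$ is a union of blocks.
\item[(c)] If $q\xrightarrow{a}q'$, then $R(q)\subseteq\pre_a(A(q'))$.
\end{enumerate}
\end{lemma}

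\begin{proof}
They hold initially, since $\mathcal R_{init}(q)$ and $\pre_a(Q)$ are closed. Consider an iteration, and let $A_0$ and $A_1$ be the old and new values of $A(B)$. Each $Z_a$ is a difference of closed sets, so step 3 does not cut any class. After that step, $\pre_a(A_1)=\pre_a(A_0)\setminus Z_a$ is a union of blocks. Step 4 removes whole blocks. This proves (b).

Let $C$ meet $\pre_a(B)$. By (c) before the iteration, $R(C)\subseteq\pre_a(A_0)$. Removing $Z_a$ from $R(C)$ thus amounts to intersecting it with the closed set $\pre_a(A_1)$. This keeps $R(C)$ closed and restores (c). Finally, $B\subseteq A_1$, so $C$ meets $\pre_a(A_1)$. By (b) it is contained in that set, so $C\subseteq R(C)$ still holds.
\end{proof}

\begin{theorem}
The algorithm terminates. At the end, $R(q)=\{r\mid q\preceq r\}$ for all $q$, and the blocks are the classes of $\preceq$.
\end{theorem}

\begin{proof}
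Each iteration decreases $\sum_q|A(q)|$. At the end $A=R$, so $R$ is a simulation by (c). It is included in $\mathcal R_{init}$, and therefore in $\preceq$. The converse inclusion follows from (a). States in the same block have the same set $R$, so they simulate each other. With (b), the blocks are the classes.
\end{proof}

\section{Complexity}\label{sec:complexity}

\subsection{Specification of the Data Structure}

The analysis rests on the following statement, which is proved in Section~\ref{sec:data}.

\begin{proposition}\label{prop:session}
A bipartite graph with row set $X$, $n$ columns and $m$ edges has a randomized preprocessing, in time $O(mn^{1-\delta/2}+|X|+n)$, with the following property. There is a number $K$, determined by the preprocessing, such that
\[
\Ex K=O\big(m\rho+(|X|+n)n^\delta\big)
\]
and every session of output size $z$ is answered correctly in total time $O(K+z\log n)$. Any number of sessions may share the preprocessing.
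\end{proposition}

In step 2 we need the rows that lose their last alive neighbour. We get them by the usual sampling distinction between heavy and light rows, as in \cite{LW,Jin}.

\begin{lemma}\label{lem:watch}
With the same preprocessing bound, we can process an online sequence of deletions and report each non-isolated row as soon as it has no alive neighbour. If the sequence does not depend on the random choices, the expected time is $O(m\rho+(|X|+n)n^\delta)$.
\end{lemma}

\begin{proof}
During the preprocessing, sample each edge independently with probability $\theta$. Initially, the sampled edges are \emph{watched}. Each column has a list of its watched edges, and each row counts its watched edges to alive columns. A deletion scans the list of its column and updates the counters.

The first time the counter of $x$ is zero, possibly at the start, call $\List(x)$ and watch all the returned edges. From then on, the counter is the exact number of alive neighbours of $x$. We report $x$ when it is zero.

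Order the neighbours of $x$ by time of deletion, with those never deleted at the end. The call $\List(x)$ returns only neighbours that come after all the sampled ones. Their expected number is at most $1/\theta$. So the output size $z$ has expectation $O(|X|\log n)$. The counters take expected time $O(\theta m+\Ex z+|X|+n)$, and Proposition~\ref{prop:session} bounds the rest.
\end{proof}

\subsection{Time}

\paragraph{Sessions.} We preprocess $G^+$ and $G^-$, and give each block two sessions. When a block is split, one part keeps them. The other part gets new sessions, on which the recorded operations are replayed. The total work in sessions is then that of two complete sessions for each of the $p$ final blocks.

\paragraph{Step 2.} The \emph{forward} session of $B$ runs on $G^+$, as in Lemma~\ref{lem:watch}, and its alive set is $A(B)$. We delete the states of $A(B)\setminus R(B)$ in increasing order. The reported rows $(r,a)$ are exactly those with $r\in Z_a$. The algorithm of Section~\ref{sec:base} is deterministic, so the sequence of deletions of a final block does not depend on the random choices. Lemma~\ref{lem:watch} thus applies.

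\paragraph{Step 4.} The \emph{backward} session of $D$ runs on $G^-$, and its alive set is $\{q\mid D\subseteq R(q)\}$. By invariant (b), this set is right for both parts when $D$ is split. For $D\subseteq Z_a$, we call $\List$ in this session on each row $(q',a)$ with $q'\in B$. After each call, for every block $C$ containing a returned state, we remove $D$ from $R(C)$ and delete the states of $C$ from the session.

The row $(q',a)$ is listed only when $D$ leaves $\pre_a(A(q'))$. This happens at most once, since $A(q')$ only shrinks. A returned state is deleted at once, so the output size is at most $n$. By Proposition~\ref{prop:session}, the session takes expected time $O(m\rho+\ell n^\delta)$.

\paragraph{Other work.} The initialization takes time $O(m+p\ell)$. The sets $Z_a$ have total size at most $p\ell$, and the blocks they meet are found in time proportional to their size.

A state $q'$ belongs to the chosen block in at most $p$ iterations, since $A(q')$ loses a class each time. So grouping the rows $(q',a)$, $q'\in B$, by letter takes time $O(p\ell)$ overall.

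We store $R(B)$ as an array of $n$ bits, and $A(B)\setminus R(B)$ as a list. Each of the fewer than $p$ actual splits then costs $O(n)$, and all the removals together cost $O(pn)$. Sorting the lists and keeping a priority queue for step 1 cost $O(pn\log n)$ in total. We have proved the following.

\begin{theorem}\label{th:main}
Let $\delta\in(0,1]$ be fixed. Given an LTS and a preorder $\mathcal R_{init}$, the greatest simulation included in $\mathcal R_{init}$ can be computed, without error, in expected time
\[
O\Big(p\,m\,\frac{(\log\log n)^{10}}{\log n}\;+\;p\,\ell\,n^{\delta}\;+\;m\,n^{1-\delta/2}\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\varepsilon\in(0,1]$ be fixed. If $m=\Omega(\ell\,n^\varepsilon)$, the simulation preorder can be computed in expected time $O(nm(\log\log n)^{10}/\log n)$. This covers all Kripke structures, and all LTS over a bounded alphabet, with $m\geq n^{1+\varepsilon}$.
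\end{corollary}

\begin{proof}
Take $\delta=\varepsilon/2$ and use $p\leq n$.
\end{proof}

\begin{corollary}
Let $\varepsilon\in(0,1]$ be fixed. A Boolean $n\times n$ matrix with $m\geq n^{1+\varepsilon}$ ones can be preprocessed in time $O(mn^{1-\varepsilon/4})$ so that each Boolean matrix-vector product takes expected time $O(m(\log\log n)^{10}/\log n)$. The vectors may be chosen adaptively.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:session}, with $\delta=\varepsilon/2$, to the graph of the transposed matrix. For each vector, open a session and list the rows in the support of the vector. Delete each column as soon as it is returned. The returned columns form the support of the product, and there are at most $n$ of them.
\end{proof}

\section{Data Structures}\label{sec:data}

\subsection{Products by a Thin Matrix}

The next lemma evaluates a linear form in far less time than it would take to read its coefficients. Its proof writes the product as one term that can be tabulated, minus corrections that lie in spaces of small dimension. Decompositions of this kind go back to Babai, G\'al, Kimmel and Lokam \cite{BGKL}, and also appear in the lemma of Croot, Lev and Pach \cite{CLP}. We use the set systems of Nisan and Wigderson \cite{NW} and the ring of Sch\"onhage and Strassen \cite{SS}.

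\begin{lemma}\label{lem:thin}
Let $w=2^{O((\log\log n)^2)}$. Let $F$ be an integer matrix with $h\geq1$ rows, $w$ columns, and entries at most $w$ in absolute value. It can be preprocessed in time $h\,n^{o(1)}$ so that, given $v\in\{0,1\}^w$, the positions of the negative entries of $Fv$ are listed in time $O(h\rho+n^{o(1)})$, plus constant time per position. The method also uses tables independent of $F$, built once in time $O(n)$.
\end{lemma}

\begin{proof}
Let $d\geq2$ be the least power of two with $d\geq\log w$. Put $\mu=32d$ and $k=d+1$, so that $k$ is odd.

We compute in the ring $\mathbb K=\mathbb Z/(2^{\mu/2}+1)$. It is large enough to recover the entries of $Fv$, which are at most $w^2\leq2^{2d}$ in absolute value. In $\mathbb K$ we have $2^{\mu/2}=-1$, and $2$ is invertible. Hence the Fourier transform over any product of cyclic groups of orders dividing $\mu$ is defined and invertible. Let $\Gamma=(\mathbb Z/\mu)^{\mu^2}$. The characters $\chi_\alpha(x)=2^{\langle\alpha,x\rangle}$, for $\alpha\in\Gamma$, form a basis of $\mathbb K^\Gamma$.

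\medskip\noindent\emph{An encoding of $v$.} Choose sets $I_1,\dots,I_w$ of coordinates of $\Gamma$, each of size $\mu$, any two of which share at most $d$ elements. For instance, take the graphs of distinct polynomials of degree at most $d$ over the field with $\mu$ elements. For $0\leq j<32$, let $e_{b,j}\in\Gamma$ be the indicator of a subset of $I_b$ of size $jd$. Define the functions
\[
c_j=\sum_{b=1}^w v_b\,\chi_{e_{b,j}}\qquad(0\leq j<32).
\]

Let $\sigma_b(\alpha)\in\{0,\dots,\mu-1\}$ be the sum, modulo $\mu$, of the coordinates of $\alpha$ in $I_b$. Say that $\alpha$ is \emph{$b$-low} if $\sigma_b(\alpha)<2d$. Define a linear operator $\Phi_b$ on $\mathbb K^\Gamma$ by
\[
\Phi_b\chi_\alpha=c_j\cdot\chi_{\alpha-e_{b,j}},\qquad\text{where } j=\lfloor\sigma_b(\alpha)/d\rfloor .
\]
It has two properties. First, there are operators $\Psi_{b,j}$, independent of $v$, such that
\begin{equation}\label{eq:local}
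(\Phi_bf)(x)=\sum_jc_j(x)\,(\Psi_{b,j}f)(x).
\end{equation}
Second, the image of $J_b=\Phi_b-v_bI$ lies in the span of the $b$-low characters. Indeed,
\[
J_b\chi_\alpha=\sum_{b'\neq b}v_{b'}\,\chi_{\alpha-e_{b,j}+e_{b',j}},
\]
and we have $\sigma_b(\alpha-e_{b,j})<d$ and $\sigma_b(e_{b',j})\leq d$.

\medskip\noindent\emph{Making the corrections small.} Let $N=|\Gamma|^k=2^{O(d^3\log d)}=n^{o(1)}$. Suppose for now that $h=N$, and view column $b$ of $F$ as a function $F_b$ on $\Gamma^k$. Let $\Phi_b^{(i)}$ and $J_b^{(i)}$ act on the $i$th argument of such functions. Operators that act on different arguments commute.

Let $\Pi$ be the multilinear integer polynomial that agrees with the majority function on $\{0,1\}^k$. For $u\in\{0,1\}$, the polynomial $\Pi(u+z_1,\dots,u+z_k)-u$ vanishes identically when more than half of the $z_i$ are set to zero. Therefore it has the form $\sum_{|S|>k/2}\beta_S(u)\prod_{i\in S}z_i$. Substitute $u=v_b$ and $z_i=J_b^{(i)}$, apply the result to $F_b$, and sum over $b$. This gives
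\begin{equation}\label{eq:split}
Fv=\sum_b\Pi\big(\Phi_b^{(1)},\dots,\Phi_b^{(k)}\big)F_b\;-\;\sum_b\sum_{|S|>k/2}C_{b,S},
\qquad C_{b,S}=\beta_S(v_b)\Big(\prod_{i\in S}J_b^{(i)}\Big)F_b .
\end{equation}

\medskip\noindent\emph{Tables.} The \emph{address} of $x=(x_1,\dots,x_k)\in\Gamma^k$ is the list of the $32k$ values $c_j(x_i)$. It has $O(d^2)$ bits. By \eqref{eq:local}, the value at $x$ of the first sum in \eqref{eq:split} depends on $v$ only through the address of $x$. Likewise, $C_{b,S}(x)$ depends on $v$ only through this address and the bit $v_b$. We tabulate the whole first sum, and separately each $C_{b,S}$, for every $x$, every possible address and both values of the bit. This takes time $n^{o(1)}$.

\medskip\noindent\emph{Query.} Given $v$, compute all the addresses, in time $n^{o(1)}$. The first sum in \eqref{eq:split} is then obtained with $N$ lookups.

The function $C_{b,S}$ is a combination of characters $(\alpha_1,\dots,\alpha_k)$ such that $\alpha_i$ is $b$-low for every $i\in S$. Fix a coordinate $\iota\in I_b$. Consider the subgroup of $\Gamma^k$ on which coordinate $\iota$ of $x_i$ is a multiple of $16$ for every $i\in S$. The restriction of a character to this subgroup determines coordinate $\iota$ of each $\alpha_i$, $i\in S$, modulo $\mu/16=2d$. It determines all the other coordinates exactly. The conditions $\sigma_b(\alpha_i)<2d$ then leave a single possibility.

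Thus all the Fourier coefficients of $C_{b,S}$ are obtained by looking it up on this subgroup, of size $N/16^{|S|}$, and applying one Fourier transform there. Over all $b$ and $S$, these subgroups have total size at most
\[
w\,2^k\,16^{-k/2}N=w\,2^{-k}N\leq N .
\]
We add all the coefficients into one array, apply one inverse transform on $\Gamma^k$, and subtract the result from the first sum. Performed one coordinate at a time, a transform takes $O(k\mu^2\cdot\mu)=O(d^4)$ operations per point. So $Fv$ is obtained with $O(N)$ lookups, followed by a fixed sequence of $O(Nd^4)$ additions and multiplications by constants of $\mathbb K$.

\medskip\noindent\emph{Packing.} For general $h$, cut $F$ into groups of $N$ rows, padding with zero rows. The addresses and the sequence of operations are the same for all the groups. An element of $\mathbb K$ has $O(d)$ bits. We can therefore store corresponding table entries of $\Theta(\log n/d)$ groups together in $\frac13\log n$ bits. Shared tables perform additions and multiplications by constants on such words in constant time, and list their negative entries. The query time is $O(hd^5/\log n+n^{o(1)})$ plus the output, and $d=O((\log\log n)^2)$.
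\end{proof}

\subsection{Sessions}

We now prove Proposition~\ref{prop:session}. Apply Proposition~\ref{prop:pieces} and Lemma~\ref{lem:sketch}. A session keeps one bit per column of $G$, and $\Delete$ only clears this bit. A copy of a column is alive when the column is. The operation $\List(x)$ scans the edges of $x$ in the remainder, which fits in the bound on $K$. It then treats each copy of $x$ in its piece. From now on we fix a piece $H$, and ``row'' and ``column'' refer to its vertices.

\paragraph{Scores.} For a set $U$ of rows and a column $y$, the number $(M\one_U)(y)$ is the number of neighbours of $y$ in $U$, divided by $\Delta$. Its approximation is
\[
(\widetilde M\one_U)(y)=\frac1\kappa\sum_{i=1}^\kappa\big(\sqrt\nu f_i(y)\big)\,\omega_i,
\qquad \omega_i=\langle f'_i,\one_U\rangle/\sqrt\nu .
\]
Both factors of each term are at most $\Lambda$ in absolute value. Round them to multiples of the largest power of two not exceeding $\theta/(3\Lambda)$. Call the resulting value the \emph{score} of $y$. It differs from $(\widetilde M\one_U)(y)$ by at most $\theta$.

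Let $v$ consist of a constant $1$ and of the binary digits of the positive and negative parts of the rounded $\omega_i$. Up to a fixed positive factor, the score of $y$ minus $3\theta$ is an integer linear form in $v$, whose coefficients do not depend on $U$. The length of $v$ and the size of the coefficients are $2^{O((\log\log n)^2)}$.

For each row $x$, we preprocess by Lemma~\ref{lem:thin} the matrix made of the forms of its neighbours, padded with zero columns if necessary. Over all pieces this takes time $m\,n^{o(1)}$.

\paragraph{Phases.} Let $t$ be the least power of two with $t\geq2\Lambda^2/\theta$. Then $t=n^{o(1)}\leq\nu$. Cut the calls to $\List$ in $H$ into \emph{phases} of $\lceil\nu/t\rceil$ calls. There are at most $t$ phases. For $0\leq\tau\leq t$, let $U_\tau$ be the set of rows listed in the first $\tau$ phases.

At the start of phase $\tau+1$, compute $v$ and the scores of all the columns for $U=U_\tau$. A column whose score is at least $3\theta$ is \emph{hidden} during this phase. If a hidden column is alive and not yet flagged, we \emph{flag} it and append it to a \emph{side list} of each of its neighbours.

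To answer $\List(x)$, use Lemma~\ref{lem:thin} to enumerate the neighbours of $x$ that are not hidden. Return those that are alive and not flagged, together with the alive columns in the side list of $x$.

\paragraph{Correctness.} Let $y$ be an alive neighbour of $x$. If $y$ is flagged, it is in the side list of $x$. Otherwise it is not hidden, because it was already alive at the start of the phase. In both cases it is returned exactly once. This argument does not depend on the quality of $\widetilde M$.

\paragraph{Complexity.} The scores take time $\nu\,n^{o(1)}$ over all the phases. Apart from their output, the calls to Lemma~\ref{lem:thin} take time $O(e(H)\rho+\nu\,n^{o(1)})$. Since $e(H)\geq\nu\,n^{0.8\delta}/6$, both are $O(e(H)\rho)$. It remains to count the enumerated neighbours and the entries of the side lists.

Call a column $y$ \emph{good} if $|(E_H\one_{U_\tau})(y)|\leq\theta$ for all $\tau$, and \emph{bad} otherwise.

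\emph{Bad columns.} We use the dyadic argument of Rademacher and Menshov. For a dyadic interval $\mathcal I$ of phases, let $U_{\mathcal I}$ be the set of rows listed during $\mathcal I$. Each $U_\tau$ is a disjoint union of at most $1+\log t$ such sets, and each row lies in at most $1+\log t$ of them. By the Cauchy--Schwarz inequality,
\[
\sum_y\max_\tau\,(E_H\one_{U_\tau})(y)^2
\leq(1+\log t)\sum_{\mathcal I}\|E_H\one_{U_{\mathcal I}}\|^2
\leq(1+\log t)^2\,\|E_H\|^2\,\nu .
\]
So there are at most $\theta^{-2}(1+\log t)^2\|E_H\|^2\nu$ bad columns. Each of them costs $O(\Delta)$.

\emph{Enumerations of a good column $y$.} Let $\tau+1$ be the last phase in which $y$ is enumerated. Its score in this phase is less than $3\theta$, so $(\widetilde M\one_{U_\tau})(y)<4\theta$. The entries of $\widetilde M$ are at most $\Lambda^2/\nu$ in absolute value, and a phase has at most $2\nu/t$ calls. Hence $(\widetilde M\one_{U_{\tau+1}})(y)<5\theta$. Since $y$ is good, $(M\one_{U_{\tau+1}})(y)<6\theta$. Thus $y$ is enumerated fewer than $6\theta\Delta$ times. The total over good columns is $O(\theta\,e(H))$.

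\emph{Flagging a good column $y$.} If $y$ is flagged at the start of phase $\tau+1$, its score is at least $3\theta$. Hence $(M\one_{U_\tau})(y)\geq\theta$. So at least $\theta\Delta$ neighbours of $y$ were listed while $y$ was alive, and each of these calls returned $y$. The flag and its side list entries cost $O(\Delta)$. We charge $O(1/\theta)=O(\log n)$ to each of these outputs, and no output is charged twice.

Summing over the pieces, every session of output size $z$ takes time $O(K+z\log n)$, where
\[
K=m\rho+(|X|+n)n^\delta+\theta^{-2}(1+\log t)^2\sum_He(H)\,\|E_H\|^2 .
\]
This number does not depend on the session. By Lemma~\ref{lem:sketch}, its last term has expectation $O(m(\log\log n)^4/\log^2n)$. This completes the proof of Proposition~\ref{prop:session}.\qed

\section{Future Works}

The main open question is whether the saving can be made polynomial at every polynomial density. Our running time is dominated by the comparison of one score per edge with a threshold. A much larger saving would require a test that discards a whole group of edges at once.

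The preprocessing term $mn^{1-\delta/2}$ comes from extracting the pieces one at a time. Because of it, Theorem~\ref{th:main} improves on $O(pm)$ only when $p$ is large, which is the worst case. A decomposition in time $m\,n^{o(1)}$ would extend the improvement to all $p\geq n^\varepsilon$.

Finally, the algorithm is randomized, its constants are very large, and we have not tried to save memory. We do not know whether the same time can be reached deterministically, or within the space bounds of \cite{Cece}.

\end{document}
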